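\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,algorithm}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\E}{\mathbb E}
\newcommand{\Cut}{\operatorname{Cutoffs}}
\newcommand{\Short}{\operatorname{Shortlist}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Online Stable Matching in Random Order\\ is Constant-Competitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the stable secretaries problem for arbitrary preferences, up to a constant factor. When $n$ applicants arrive in random order and are assigned irrevocably to $m$ positions, our algorithm keeps $\Omega(\min\{n,m\})$ agents on each side matched and out of all blocking pairs, in expectation. Such a guarantee was known only when each side shares a single ranking of the other. In that special case, we also remove the logarithmic loss for weighted positions.
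\end{abstract}

\section{Introduction}

In the secretary problem~\cite{Lin61,Dyn63}, an employer interviews $n$ applicants in random order and must decide about each one on the spot. The best applicant can be hired with probability at least $1/e$. This goal is a form of stability in the sense of Gale and Shapley~\cite{GS62}: the employer succeeds exactly when it prefers no rejected applicant to the one it hired.

Babichenko, Emek, Feldman, Patt-Shamir, Peretz, and Smorodinsky~\cite{BEF+19} used this view to extend the problem to $m$ distinct positions. In their \emph{stable secretaries} problem, each arriving applicant is irrevocably given a free position or left unmatched. An applicant and a position \emph{block} the final matching if each prefers the other to their own outcome. An agent is \emph{satisfied} if it is matched and belongs to no blocking pair. A stable matching satisfies $\mu=\min\{n,m\}$ agents on each side, and the question is what fraction of $\mu$ can be satisfied online.

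The model of \cite{BEF+19} has \emph{common rankings}: all positions agree on the order of the applicants, and all applicants agree on the order of the positions. There, they satisfy $\Omega(\mu)$ positions or $\Omega(\mu)$ applicants. They also show that the question cannot be strengthened in two natural ways. Under adversarial order only $O(\sqrt\mu)$ agents can be satisfied, and under random order only $O(\sqrt\mu)$ matched pairs can have both members satisfied.

With common rankings, the unique stable matching is found by sorting, and an applicant's rank in a sample tells us roughly where she belongs. A general market has no such statistic. It may have exponentially many stable matchings, and one more applicant can change the partner of every position. To our knowledge, it was open whether a constant fraction can be satisfied in such a market. We show that it can.

\begin{theorem}[Informal Theorem~\ref{thm:main}]
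For arbitrary strict, complete preferences on both sides, a polynomial-time online algorithm satisfies $\Omega(\mu)$ positions and $\Omega(\mu)$ applicants in expectation.
\end{theorem}

The algorithm is ordinal and assumes nothing about how the preferences were generated. Our constants are very small, and we have not tried to improve them.

\para{Proof idea.}
A stable matching is described by one \emph{cutoff} per position, with each applicant choosing her favorite position whose cutoff she passes~\cite{AL16}. We compute cutoffs on a sample, giving each position a constant number of seats, and need them to remain informative about the other applicants. A direct union bound fails, because naming one cutoff takes $\log n$ bits. Our main observation is that the applicants who sit exactly at the cutoffs form a stable matching themselves. Karlin, Oveis Gharan, and Weber~\cite{KOW18} proved that the number of stable matchings is only simply exponential. This brings the cost down to $O(1)$ bits per position (Lemma~\ref{lem:count}).

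Good cutoffs do not suffice, since one empty position or one misplaced applicant can block the entire other side. To satisfy applicants, we fill the leftover positions in rounds of geometrically decreasing size. To satisfy positions, we aim at a random subset of them and use the rest to absorb applicants who might block. Section~\ref{sec:back} shows on a simple market why these steps are needed.

\para{Weighted positions.}
When positions have weights, \cite{BEF+19} obtain an $\Omega(1/\log\mu)$ fraction of the optimum under common rankings. Theorem~\ref{thm:weighted} improves this to a constant, and extends the logarithmic guarantee to arbitrary preferences. We do not know whether a constant is possible with both weights and arbitrary preferences. Table~\ref{tab:results} compares the bounds.

\para{Other related work.}
Khuller, Mitchell, and Vazirani~\cite{KMV94} studied online stable marriage with the number of blocking pairs as the objective. Secretary problems on bipartite graphs have mostly been studied for the total weight of the matching~\cite{KP09,KRTV13}, and also with competing employers~\cite{CHKLM15}. Learning prices from a sample through a union bound is standard in online linear programming~\cite{DH09,AWY14}, where it requires large capacities. Describing a learned rule by a few sample points is the compression argument of~\cite{LW86}. From \cite{BEF+19} we take the idea of sacrificing some positions to absorb strong applicants, as well as the hiring rule in Section~\ref{sec:weighted}. Shortlists appear in secretary problems, for a different purpose, in~\cite{ASS19}. The bound of \cite{KOW18} was improved in~\cite{PP21,KWY26}; any simply exponential bound serves us.

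\begin{table}[h]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Objective} & \textbf{Common rankings} & \textbf{Arbitrary preferences}\\
\midrule
Satisfied positions & $\Omega(1)$ \cite{BEF+19} & $\Omega(1)$ (Theorem~\ref{thm:main})\\
Satisfied applicants & $\Omega(1)$ \cite{BEF+19} & $\Omega(1)$ (Theorem~\ref{thm:main})\\
Weighted positions & $\Omega(1/\log\mu)$ \cite{BEF+19} $\to\Omega(1)$ (Theorem~\ref{thm:weighted}) & $\Omega(1/\log\mu)$ (Theorem~\ref{thm:weighted})\\
\bottomrule
\end{tabular}
\caption{Fraction of the offline optimum obtained under random order.}
\label{tab:results}
\end{table}

\section{Cutoffs from a Sample}\label{sec:cutoffs}

Fix a set $B$ of $n$ applicants and a set $G$ of $m$ positions. Each agent $v$ has a strict order $\succ_v$ on the other side and prefers any partner to none. The preferences are fixed before the arrival order is drawn. The algorithm knows $n$ and $G$. When an applicant arrives, it learns her list and how each position compares her with the earlier applicants.

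\subsection{Notation and Preliminaries}

The algorithm draws $n$ independent uniform numbers in $[0,1)$ and hands them to the arrivals in increasing order. The applicants then have independent uniform \emph{times}. We write $B_I$ for the applicants whose times lie in an interval $I$, and call $S=B_{[0,1/4)}$ the \emph{sample}.

We use the following theorem as a black box.

\begin{theorem}[{\cite[Theorem 1.1]{KOW18}}]\label{thm:kow}
There is a constant $C_0\ge1$ such that every market with $f$ agents on each side has at most $C_0^f$ stable matchings.
\end{theorem}

Put $C=(4e^3C_0)^{1/2}$. For real $0<s\le N$, a set of at most $N$ elements has at most $(eN/s)^s$ subsets of size at most $s$. We need one more counting fact and a standard sampling bound.

\begin{obs}\label{obs:segments}
Fix $f$ orderings of a set, and let $Y_i$ be an initial segment of the $i$-th ordering. Then $Y_1\cup\dots\cup Y_f$ is determined by the numbers $|Y_1\cup\dots\cup Y_i|$ for $i=1,\dots,f$.
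\end{obs}
\begin{proof}
The $i$-th partial union is obtained from the previous one by adding the first missing elements of the $i$-th ordering until the given size is reached.
\end{proof}

\begin{lemma}[Uniform sampling]\label{lem:sampling}
Let $R$ contain each element of a finite set independently with probability $p$, and let $\mathcal Y$ be a nonempty family of at most $e^\Lambda$ subsets.
\begin{enumerate}[label=(\alph*)]
\item With probability at least $1-2e^{-\Lambda}$, every $Y\in\mathcal Y$ satisfies
$p|Y|/2-2\Lambda\le|Y\cap R|\le2p|Y|+2\Lambda$.
\item $\E\big[\max_{Y\in\mathcal Y}\big(p|Y|/2-|Y\cap R|\big)\big]\le\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $Y$, independence gives $\E[e^{-|Y\cap R|}]\le e^{-(1-1/e)p|Y|}\le e^{-p|Y|/2}$ and $\E[e^{|Y\cap R|}]\le e^{(e-1)p|Y|}\le e^{2p|Y|}$. By Markov's inequality, each bound in (a) fails with probability at most $e^{-2\Lambda}$, and we sum over $Y$. By Jensen's inequality, the expectation in (b) is at most $\ln\sum_Y\E[e^{p|Y|/2-|Y\cap R|}]\le\Lambda$.
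\end{proof}

A \emph{cutoff system} on $F\subseteq G$ is an injective map $c\colon F\to B$ that is a stable matching of the market restricted to $F$ and $c(F)$. Applicant $b$ \emph{passes} $g\in F$ if $b\succeq_g c(g)$. She is a \emph{passer} if she passes some position. These terms apply to all of $B$, whether or not $b$ has arrived.

Given $Q\supseteq F$, the positions \emph{open} to $b$ are those in $Q\setminus F$ and those that she passes. Her \emph{choice} $\varphi(b)$ is her favorite open position, or $\bot$ if there is none.

\subsection{Algorithm}

We obtain cutoffs from a virtual many-to-one market on the sample. No real assignment is made here.

\begin{algorithm}[H]
\caption{$\Cut(Q,k)$}\label{alg:cut}
\begin{itemize}[leftmargin=*]
\item Give each position of $Q$ capacity $k$. Run applicant-proposing deferred acceptance~\cite{GS62} on $S$ and $Q$.
\item Let $F$ be the set of full positions. For $g\in F$, let $c(g)$ be the worst applicant that $g$ holds.
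\item Return $c$ and the choice function $\varphi$ with respect to $Q$.
\end{itemize}
\end{algorithm}

\begin{lemma}\label{lem:cut}
The map $c$ is a cutoff system. Exactly $k$ members of $S$ choose each position of $F$, and fewer than $k$ choose each position of $Q\setminus F$. If $|S|\ge k|Q|$, then $F=Q$.
\end{lemma}
\begin{proof}
The position assigned to $b\in S$, if any, is open to her. A position that is open to her and that she prefers to her assignment would block the virtual matching. Hence her assignment equals $\varphi(b)$, which gives the counts. If $g$ and $c(g')$ blocked $c$, then $c(g')$ would pass $g$ and prefer it to her choice $g'$, which is impossible. Finally, if $F\ne Q$, then everyone in $S$ has a choice, so $|S|<k|Q|$.
\end{proof}

The next theorem says that few applicants pass these cutoffs, and yet most positions are chosen again. It holds for all $Q$ at once, so $Q$ may depend on the arrivals.

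\begin{theorem}\label{thm:cut}
Fix reals $1\le s\le r$, a set $W$ of at most $r$ positions, an interval $I\subseteq[0,1)$ of length $q>0$, and $\eta\in(0,1]$. Let $k$ be a positive integer with
\begin{equation}\label{eq:k}
k\ \ge\ \frac{8}{\eta q}\,\ln\frac{16Ckr}{s}.
\end{equation}
With probability at least $1-r^{-2}$, the following hold for every $Q\subseteq W$ with $|Q|\le s$ for which $\Cut(Q,k)$ has $F=Q$.
\begin{enumerate}[label=(\alph*)]
\item There are at most $16ks$ passers.
\item At most $\eta s$ positions of $Q$ are chosen by nobody in $B_I$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $x\ge1$, consider all cutoff systems on sets $F\subseteq W$ with $|F|\le s$ that have at most $xs$ passers. Let $\mathcal Y_x$ consist of their sets $\varphi^{-1}(T)$ for $T\subseteq F$, with choices taken with respect to $F$. This family depends only on the preferences. Lemma~\ref{lem:count} below shows that it has at most $e^{\Lambda_x}$ members, where $\Lambda_x=2s\ln(Cxr/s)$.

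Apply Lemma~\ref{lem:sampling}(a) to $S$ and $\mathcal Y_x$ for $x=32k,64k,\dots$, and to $B_I$ and $\mathcal Y_{16k}$. The function $s\ln(Cr/s)$ increases on $[1,r]$, so $e^{-\Lambda_x}\le(rx)^{-2}$. The total failure probability is therefore below $r^{-2}$. Assume that no application fails.

Let $Z=\varphi^{-1}(Q)$ be the set of passers. If $|Z|>16ks$, pick $x\in\{32k,64k,\dots\}$ with $xs/2<|Z|\le xs$. By \eqref{eq:k}, the inequality $y\ge128\ln(Cyr/s)$ holds at $y=16k$, and hence also at $y=x$. Thus $2\Lambda_x\le xs/32$, and
\[
|Z\cap S|\ \ge\ |Z|/8-2\Lambda_x\ >\ xs/32\ \ge\ ks.
\]
Lemma~\ref{lem:cut} gives $|Z\cap S|=k|Q|\le ks$, a contradiction. This proves (a).

Let $T$ be the set of positions in (b). By (a), the set $Y=\varphi^{-1}(T)$ lies in $\mathcal Y_{16k}$. It misses $B_I$, so $|Y|\le4\Lambda_{16k}/q\le\eta ks$ by \eqref{eq:k}. It also contains $k|T|$ members of $S$. Hence $|T|\le\eta s$.
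\end{proof}

It remains to count cutoff systems. The bound does not involve $n$.

\begin{lemma}[Counting lemma]\label{lem:count}
Let $1\le s\le r$, $|W|\le r$, and $x\ge1$. There are at most $(Cxr/s)^{2s}$ triples $(F,c,T)$ in which $T\subseteq F\subseteq W$, $|F|\le s$, and $c$ is a cutoff system on $F$ with at most $xs$ passers.
\end{lemma}
\begin{proof}
There are at most $(er/s)^s$ choices for $F$ and $2^s$ for $T$. The set of passers is a union of initial segments of the lists of the positions in $F$. By Observation~\ref{obs:segments}, it is determined by a nondecreasing sequence of $|F|$ integers in $[0,xs]$. This leaves at most $\binom{\lfloor xs\rfloor+|F|}{|F|}\le(2ex)^s$ possibilities. The set $c(F)$ consists of passers, so it has at most $(ex)^s$ possibilities. Given $F$ and $c(F)$, Theorem~\ref{thm:kow} leaves at most $C_0^s$ choices for $c$. The product is $(C^2x^2r/s)^s\le(Cxr/s)^{2s}$.
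\end{proof}

\section{Stable Secretaries}\label{sec:main}

\begin{theorem}\label{thm:main}
There are a constant $\gamma>0$ and a polynomial-time randomized online algorithm such that, for all $n$, $m$, and all preferences, the expected numbers of satisfied applicants and of satisfied positions are each at least $\gamma\min\{n,m\}$.
\end{theorem}
\begin{proof}
A fair coin decides which side to serve. If $\mu$ exceeds a large enough constant, we use Lemma~\ref{lem:applicants} or Lemma~\ref{lem:positions} below. Otherwise, one satisfied agent is enough. The first applicant is satisfied if she gets her favorite position. A fixed position is satisfied with probability at least $1/e$ by the classical secretary algorithm.
\end{proof}

In the rest of this section, $o(1)$ refers to $\mu\to\infty$.

\subsection{Satisfying Applicants}

An applicant who receives her choice fails the cutoff of every position she prefers. She is satisfied if all those positions hire someone who passes. A few positions will not manage this, so we fill them using new cutoffs that few applicants pass.

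For an integer $k$ and $i\ge1$, let $\sigma_i=4^{1-i}k^{-1/2}$, and let $k_i$ be the least positive integer with $k_i\ge2^{i+6}\ln(16Ck_i/\sigma_i)$. Then $k_i=O(2^i(i+\ln k))$, so $\sum_ik_i\sigma_i=O(k^{-1/2}\ln k)$. Fix a constant $k$ so large that
\begin{equation}\label{eq:app}
48\ln(16Ck)\le\sqrt k\qquad\text{and}\qquad16\sum_{i\ge1}k_i\sigma_i\le\frac1{1024}.
\end{equation}

\begin{algorithm}[H]
\caption{Satisfying applicants}\label{alg:app}
\begin{itemize}[leftmargin=*]
\item Leave $S$ unmatched. Let $F$, $c$, and $\varphi$ come from $\Cut(G,k)$.
\item \emph{Hiring.} During $[1/4,1/2)$, give each applicant her choice if it exists and is free.
\item \emph{Repair.} For $i=1$ to $\lceil\log_2n\rceil$:
\begin{enumerate}
\item Let $U_i$ be the set of free positions in $F$. Let $c_i$ and $\varphi_i$ come from $\Cut(U_i,k_i)$.
\item During $[1-2^{-i},1-2^{-i-1})$, give each applicant $b$ the position $\varphi_i(b)$ if it exists and is free.
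\end{enumerate}
\end{itemize}
\end{algorithm}

\begin{lemma}\label{lem:applicants}
With probability $1-o(1)$, Algorithm~\ref{alg:app} satisfies at least $\mu/(1024k)$ applicants.
\end{lemma}
\begin{proof}
Let $X$ be the set of applicants matched during hiring. We may assume $|S|\ge n/8$. In each of two cases, we give a number $r\ge\mu/k$ and a set $W$ of at most $r$ positions, both depending only on the instance, such that
\begin{equation}\label{eq:hire}
F\subseteq W,\qquad r\le|S|,\qquad|X|\ge r/512,\qquad|U_1|\le\sigma_1r.
\end{equation}
We do not condition on the case. Instead, we discard the failure events of both cases, which have total probability $o(1)$.

\smallskip\noindent\emph{Case 1: $F=G$.}
Take $W=G$ and $r=m$; here $|S|\ge km$. By \eqref{eq:app}, Theorem~\ref{thm:cut} applies with $s=r$, $I=[1/4,1/2)$, and $\eta=k^{-1/2}$. It gives $|U_1|\le\sigma_1m$, and hence $|X|\ge m/2$.

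\smallskip\noindent\emph{Case 2: $F\ne G$.}
Now every applicant has a choice. Take $r=n/k$, and let $W$ be the set of positions that are full when deferred acceptance is run on all of $B$ with capacity $k$. Clearly $|W|\le r\le n/8$. The outcome of deferred acceptance does not depend on the order of proposals, and a full position stays full. Letting $S$ propose first shows that $F\subseteq W$.

Call an applicant \emph{heavy} if her choice is made by more than $16k$ members of $B$, and \emph{light} otherwise. Use Lemma~\ref{lem:count} with $s=r$ and $x=k$, so that $xs=n$. To each triple attach three sets, with choices taken with respect to $G$: the heavy applicants, the light applicants, and $\varphi^{-1}(T)$. This family has at most $e^\Lambda$ members, where $\Lambda=3r\ln(Ck)\le n/64$. Apply Lemma~\ref{lem:sampling}(a) to it, once for $S$ and once for $B_{[1/4,1/2)}$.

Let $Y$ be the heavy set of the actual cutoffs. Its members choose at most $|Y|/(16k)$ positions, each chosen by at most $k$ members of $S$. Hence $|Y|/8-2\Lambda\le|Y\cap S|\le|Y|/16$, which gives $|Y|\le32\Lambda\le n/2$. So at least $n/16-2\Lambda\ge n/32$ light applicants arrive during hiring. They make at least $n/(512k)$ distinct choices, and thus $|X|\ge r/512$. Nobody in $\varphi^{-1}(U_1)$ arrives during hiring, so $k|U_1|\le|\varphi^{-1}(U_1)|\le16\Lambda$. By \eqref{eq:app}, this gives $|U_1|\le\sigma_1r$ and completes \eqref{eq:hire}.

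\para{Repair rounds.}
For every $i$ with $\sigma_ir\ge1$, apply Theorem~\ref{thm:cut} with $s=\sigma_ir$, $\eta=1/4$, capacity $k_i$, and the interval of round $i$. Condition \eqref{eq:k} is the definition of $k_i$, and the total failure probability is $O(r^{-2}\log r)$. If $|U_i|\le\sigma_ir$, then $k_i|U_i|\le r\le|S|$, so the theorem covers $Q=U_i$. It gives $|U_{i+1}|\le\sigma_{i+1}r$. By induction, all of $F$ is filled once $\sigma_ir<1$, and $r\le n$ ensures that there are enough rounds. The repair cutoffs have at most $\sum_i16k_i\sigma_ir\le r/1024$ passers in total.

\para{No blocking pairs.}
At least $r/1024$ applicants $b\in X$ pass no repair cutoff. Suppose that such a $b$ prefers $g$ to her position $\varphi(b)$. Then $g\in F$, and $b$ does not pass $c(g)$. Whether $g$ was filled during hiring or during repair, its partner passed a cutoff of $g$ that $b$ does not pass. So $g$ prefers its partner to $b$, and $b$ is satisfied.
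\end{proof}

\subsection{Satisfying Positions}

Here the sample itself is a danger, since an unmatched sample applicant blocks every position that hires someone worse. We must place the sample's passers before the cutoffs are known. The following procedure lists most of the relevant applicants online.

\para{Building a shortlist.}
Let $M$ be a positive integer. For $t=1/2,1/4,1/8,\dots$, call $[t,2t)$ an \emph{epoch}. Epochs without arrivals can be skipped.

\begin{algorithm}[H]
\caption{$\Short(W)$, during the epoch $[t,2t)$}\label{alg:short}
\begin{itemize}[leftmargin=*]
\item Each position of $W$ has $M$ tokens. Make each token \emph{live} independently with probability $\sqrt t$.
\item In a fixed order, each live token picks its position's favorite applicant in $B_{[0,t)}$ not yet picked in this epoch, if one remains.
\item List an arriving applicant if the position of some live token prefers her to that token's pick, or if some live token has no pick.
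\end{itemize}
\end{algorithm}

\begin{lemma}[Shortlist lemma]\label{lem:short}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The expected number of listed applicants is at most $3M|W|$.
\item Condition on the set $S$, and fix a cutoff system on a subset of $W$ with set of passers $Z$. The expected number of positions passed by an unlisted applicant is at most $96|Z|/M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts use $\sum_t\sqrt t<3$.

(a) Fix an epoch and its live tokens. Each token scans its position's list of all of $B$ from the top, skipping applicants already scanned. It reveals their times until it finds a time below $t$; that applicant is its pick. Every applicant listed in the epoch gets scanned. Each newly revealed time is as likely to lie in $[t,2t)$ as in $[0,t)$. So the expected number listed is at most the expected number of picks, which is at most $M|W|\sqrt t$ after averaging over the tokens.

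(b) First fix all times, and let $z_t=|Z\cap B_{[0,2t)}|$. Let $Y_t$ be the set of positions passed by an unlisted applicant of the epoch. A live token of $g\in Y_t$ picked someone whom $g$ prefers to that applicant, so the pick lies in $Z\cap B_{[0,t)}$. Thus $Y_t$ has at most $z_t$ live tokens. Moreover, $Y_t$ is determined by a subset of $Z\cap B_{[t,2t)}$, so it belongs to a fixed family of at most $2^{z_t}$ sets. Lemma~\ref{lem:sampling}(b), applied to the tokens of these sets, gives
\[
\tfrac12M\sqrt t\;\E[|Y_t|]-z_t\ \le\ z_t.
\]
Given $S$, the times of its members are uniform on $[0,1/4)$, so $\E[z_t\mid S]\le8t|Z|$ for $t\le1/8$. For larger $t$ this bound is trivial. Summing $4\,\E[z_t\mid S]/(M\sqrt t)$ over the epochs proves (b).
\end{proof}

\para{Targets and backups.}
If $m>n$, keep any $n$ positions and ignore the others; this does not affect whether a kept position is satisfied. So assume $m\le n$. Fix an integer $k\ge110\ln(16Ck)$, and put $M=10^6k$ and $\varepsilon=1/(2000M)$. Choose $\beta\in(0,1)$ with $(30Me^2/\beta^2)^\beta\le e^{\varepsilon/200}$, and put $D=\lceil2/\beta\rceil$.

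\begin{algorithm}[H]
\caption{Satisfying positions}\label{alg:pos}
\begin{itemize}[leftmargin=*]
\item Make each position a \emph{target} independently with probability $\varepsilon$, and a \emph{backup} otherwise. Let $Q$ be the set of targets. Each target $g$ draws $\rho_g$ uniformly from $\{0,\dots,D\}$.
\item Run $\Short(G)$ and $\Short(Q)$ with independent coins. An applicant is \emph{active} if both list her. At time $1/4$, obtain $\varphi$ from $\Cut(Q,k)$.
\item When $b$ arrives:
\begin{enumerate}
\item If she is active, permanently reserve her favorite unreserved backup for her (stop if none is left). Her \emph{prefix} $P(b)$ is the set of positions she strictly prefers to it. A target $g$ makes her an \emph{offer} if $P(b)$ is the $\rho_g$-th prefix to contain $g$.
\item If she is the first applicant after time $1/4$ to choose some target $g$, and $\rho_g=0$, assign her to $g$.
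\item Otherwise, if she is active, assign her to a uniformly random target that made her an offer, or to her backup if there is no offer.
\end{enumerate}
\end{itemize}
\end{algorithm}

Each target is available to at most one applicant, so the output is a matching. The prefixes do not depend on the numbers $\rho_g$ or on the coins in Step~3.

\begin{lemma}\label{lem:positions}
For sufficiently large $m\le n$, Algorithm~\ref{alg:pos} satisfies $\Omega(m)$ positions in expectation.
\end{lemma}
\begin{proof}
Let $s=|Q|$. Call a target \emph{spoiled} if an inactive applicant passes it. We claim that the following events hold together with probability at least $1/2$.
\begin{enumerate}[label=(E\arabic*),leftmargin=3em]
\item $0.9\varepsilon m\le s\le2\varepsilon m$ and $|S|\ge n/8$. In particular $|S|\ge ks$, so every target has a cutoff.
\item There are at most $16ks$ passers, and at most $s/10$ targets are chosen by nobody after time $1/4$.
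\item $\Short(G)$ lists at most $30Mm$ applicants, and $\Short(Q)$ lists at most $30Ms$.
\item At most $s/10$ targets are spoiled.
\item If $Y\subseteq G$ is a union of initial segments of the lists of at most $\beta m$ applicants listed by $\Short(G)$, then $|Y\cap Q|\le2\varepsilon|Y|+\varepsilon m/100$.
\end{enumerate}
Events (E1) and (E2) hold with probability $1-o(1)$. For (E2), condition on $Q$ and use Theorem~\ref{thm:cut} with $W=Q$, $r=s$, $q=3/4$, and $\eta=1/10$. By Lemma~\ref{lem:short}(a) and Markov's inequality, (E3) fails with probability at most $1/5$. The cutoffs are determined by $Q$ and $S$. Given any $Q$ and $S$ with at most $16ks$ passers, Lemma~\ref{lem:short}(b) bounds the expected number of spoiled targets by $2\cdot96\cdot16ks/M<s/100$. So (E4) costs at most a further $1/10$.

For (E5), condition on the output of $\Short(G)$, which is independent of $Q$, and assume that it obeys (E3). Order the applicants defining $Y$ by their labels, and drop those who add nothing to the partial union. By Observation~\ref{obs:segments}, $Y$ is determined by the remaining applicants and a subset of $\{1,\dots,m\}$ of size at most $\beta m$. There are thus at most $(30Me/\beta)^{\beta m}(e/\beta)^{\beta m}\le e^{\varepsilon m/200}$ sets $Y$. By Lemma~\ref{lem:sampling}(a), (E5) fails with probability $o(1)$. This proves the claim.

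Fix the times, $Q$, and the shortlists so that (E1)--(E5) hold. The active applicants and the targets together number at most $31Ms\le m/25$, so the backups do not run out.

\para{Few prefixes cover few targets.}
Every backup in a prefix is reserved. Hence the union of all prefixes has size at most $m/25$. By (E5) and $0.09\varepsilon m\le s/10$,
\begin{equation}\label{eq:cover}
\text{any collection of at most $\beta m$ prefixes covers at most $s/10$ targets.}
\end{equation}

Call a target \emph{crowded} if it lies in the prefixes of more than $D$ applicants. Draw $\lfloor\beta m\rfloor$ active applicants independently and uniformly. There are at most $m$ active applicants, so the drawn prefixes miss a given crowded target with probability at most $(1-D/m)^{\lfloor\beta m\rfloor}\le1/2$. Some draw therefore covers at least half of the crowded targets. By \eqref{eq:cover}, at most $s/5$ targets are crowded.

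Call $b$ a \emph{candidate} for a target $g$ if $P(b)$ is among the first $D$ prefixes containing $g$. Call her \emph{busy} if she is a candidate for more than $D^2$ targets. There are at most $Ds$ candidacies, so at most $s/D\le\beta m$ applicants are busy. By \eqref{eq:cover}, their prefixes cover at most $s/10$ targets.

Consequently, at least $s/2$ targets are \emph{good}: they are chosen by someone after time $1/4$, are neither spoiled nor crowded, and lie in no busy applicant's prefix.

\para{Every good target has a safe partner.}
Fix a good target $g$. Let $H$ be the set of active applicants $b$ who pass $g$ and have $g\in P(b)$. If $H\ne\emptyset$, let $b^\star$ be the favorite of $g$ in $H$. Otherwise, let $b^\star$ be the first applicant after time $1/4$ who chooses $g$. In both cases $b^\star$ passes $g$.

Suppose that $g$ is matched to $b^\star$, and consider any $b\succ_gb^\star$. She passes $g$, and she is active because $g$ is not spoiled. If she was assigned in Step~2, she received her choice, which she likes at least as much as $g$. If she was assigned in Step~3, she received her backup or something better. Preferring $g$ would then put her in $H$, contrary to the definition of $b^\star$. So $g$ is satisfied.

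If $H=\emptyset$, then $g$ is matched to $b^\star$ whenever $\rho_g=0$. If $H\ne\emptyset$, then $b^\star$ is a candidate for $g$ and is not busy. She gets an offer from $g$ with probability $1/(D+1)$. Given this, Step~2 applies to her with probability at most $1/2$, since it requires $\rho_{\varphi(b^\star)}=0$. Otherwise she picks among at most $D^2$ offers. Thus every good target is satisfied with probability at least $1/(2D^2(D+1))$. With probability at least $1/2$ there are at least $0.45\varepsilon m$ good targets, which proves the lemma.
\end{proof}

\section{Looking Back}\label{sec:back}

The simplest online rule gives each applicant her favorite free position. It already fails with common rankings and $n=m$, where the $j$-th arrival takes the $j$-th best position. She is satisfied only if she is worse than all earlier arrivals. Her position is satisfied only if she is better than all later ones. Each side has $\sum_j1/j=O(\log n)$ satisfied agents in expectation.

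\para{Cutoff algorithms.}
The usual secretary approach would discard the sample and then hire by cutoffs, as in the first two steps of Algorithm~\ref{alg:app}. This fails on the same market. A satisfied position must hire someone better than the whole sample, and there are at most three such applicants in expectation. On the other side, each of the top positions stays empty with probability about $2^{-k}$, and the first empty one blocks every applicant hired below it. For constant $k$, only $O(1)$ agents are satisfied in expectation.

\para{Idea 1: Count the cutoffs through stability.}
We never track how cutoffs respond to one applicant, because rejection chains can be long. We take a union bound over all possible cutoffs instead. The expensive part of their description is which applicant is the cutoff of which position. An arbitrary bijection would add a factor $s!$ to Lemma~\ref{lem:count}, and \eqref{eq:k} would then require a logarithmic capacity. Stability replaces $s!$ by $C_0^s$.

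\para{Idea 2: Pay for the exceptions together.}
We cannot bound the harm done by one exceptional agent, so we bound the union of the harm done by all of them. In Algorithm~\ref{alg:app}, the repair cutoffs have few passers in total, although a single cutoff may have many. In Algorithm~\ref{alg:pos}, property \eqref{eq:cover} plays the same role. It leaves half of the targets with only constantly many possible blockers, and such a target can afford to guess which one to hire.

\section{Weighted Positions}\label{sec:weighted}

Now each position has a known positive weight, and we maximize the total weight of the satisfied positions. As in \cite{BEF+19}, the benchmark is the total weight $\mathrm{OPT}$ of the $\mu$ heaviest positions.

\begin{theorem}\label{thm:weighted}
For arbitrary preferences, an online algorithm obtains expected weight at least $\gamma\,\mathrm{OPT}/(1+\ln\mu)$. With common rankings, an online algorithm satisfies each of the $\mu$ heaviest positions with probability at least $1/160000$.
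\end{theorem}
\begin{proof}
Let $w_1\ge\dots\ge w_\mu$ be the largest weights. Some $j$ has $jw_j\ge\mathrm{OPT}/(1+\ln\mu)$. Applying Theorem~\ref{thm:main} to the $j$ heaviest positions proves the first statement.

\para{Algorithm for common rankings.}
Keep the $\mu$ heaviest positions and name them $g_1\succ\dots\succ g_\mu$ in the applicants' order. Let $L=16000$. With probability $1/2$, pick $j\in\{1,\dots,L\}$ uniformly and run the classical secretary algorithm for $g_j$, if it exists. This gives the claimed probability for all $j\le L$.

Otherwise, pick $u\in\{0,\dots,L-1\}$ uniformly. For $a\ge1$, \emph{target} $a$ is $g_{La+u}$, if it exists, and all other positions are backups. In this proof the sample is $S'=B_{[0,1/2)}$. An applicant outside $S'$ is in \emph{gap} $a$ if exactly $a-1$ members of $S'$ are better than her. Following \cite{BEF+19}, we give target $a$ to the first applicant in gap $a$.

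Every other applicant, including those in $S'$, is placed by an estimate of her rank. If $b$ arrives at time $t$ and has rank $\rho$ among the arrivals so far (the best has rank $1$), put $h(b)=40\rho/t$. Give her the first free backup whose index is at least $h(b)$, if there is one.

\para{Three events.}
Fix $L<j\le\mu$ and condition on $g_j$ being a target, say target $a$. Put $N=20a$, and note that $N\le j\le n$.

First, we want the $a$-th best member of $S'$ to be among the top $N$ applicants, and gap $a$ to be nonempty. Read the indicators of membership in $S'$ in rank order, and pad them with fair coins to an infinite sequence. The $a$-th success has expected index $2a$, so it comes after index $N$ with probability at most $1/10$. The coin following the $(a-1)$-th success (the first coin if $a=1$) is a failure with probability $1/2$. So this event has probability at least $2/5$.

Second, we want $h(b)\le j/2$ for each of the top $N$ applicants. Let $N(t)$ count those of them who have arrived by time $t$. The process $N(t)/t$ is a reverse martingale with mean $N$. By Doob's maximal inequality (see also \cite{Dan45}), $N(t)\le10Nt$ for all $t$ with probability at least $9/10$. A top applicant arriving at time $t$ has $\rho\le N(t)$, and then $h(b)\le400N=8000a\le j/2$.

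Third, we want fewer than $j/4$ applicants with $h(b)<j$. Put $y=j/40$. Among the arrivals by time $t$, at most $yt$ have rank at most $yt$. An applicant has arrived by then with probability $t$, independently of the others. Hence $\sum_b\Pr[\rho\le yt\mid b\text{ arrives at }t]\le y$. Integrating over $t$ bounds the expected number of applicants with $h(b)<j$ by $j/40$. So this event has probability at least $9/10$.

\para{No blocking pairs.}
All three events hold with probability at least $1/5$. Then $g_j$ hires one of the top $N$ applicants. Let $b$ be any better applicant. If a target hired her, then she is in an earlier gap, so her position is better than $g_j$. Otherwise, she searches for a backup from index $h(b)\le j/2$ onward. There are at least $\lfloor j/2\rfloor-a\ge j/4$ backups with index in $[j/2,j)$, and only applicants with $h<j$ can occupy them. One of them is therefore free, and again she gets a position better than $g_j$. Thus $g_j$ is satisfied with overall probability at least $\frac12\cdot\frac1L\cdot\frac15=1/160000$.
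\end{proof}

\subsection*{AI Usage}
The results and the text of this paper were produced by an AI system. The proofs have not been independently reviewed or formally verified.

\end{document}
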